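\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A sharp bound for surfaces with vector fields in char 2]{A sharp bound for canonically polarized surfaces with vector fields in characteristic 2.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth canonically polarized surface in characteristic 2 whose automorphism scheme is not smooth. It is shown that if $K_X^2\leq 3$, then $X$ is unirational, simply connected and $\chi(\OO_X)=1$. The bound is optimal: a surface with $K_X^2=4$ and a nontrivial $\mu_2$ action is constructed which is neither uniruled nor simply connected. Moreover, each of the values $K_X^2=1,2,3$ occurs, and if $K_X^2=1$ then $X$ is a supersingular Godeaux surface.
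\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, smooth canonically polarized surfaces with fixed invariants form a Deligne-Mumford stack. In positive characteristic such a surface $X$ may carry a nonzero global vector field. The finite group scheme $\Aut(X)$ is then not smooth, and the stack is not Deligne-Mumford at $X$. One would like to know which parts of the moduli stack are affected, and what the surfaces responsible look like.

Tziolas~\cite[Theorem 1.2]{Tz14} found that in characteristic 2 these surfaces are very special when $K_X^2\leq 2$. If $K_X^2=1$, then $X$ is unirational, simply connected and $p_g(X)\leq 1$. If $K_X^2=2$, then $X$ is uniruled, and it is unirational and simply connected provided that $\chi(\OO_X)\geq 2$. In~\cite{Tz17} he extended this to most other characteristics, again for $K_X^2\leq 2$. Later work concerns characteristics that are large compared to $K_X^2$~\cite{Tz22}, or the Lie algebra of $\Aut(X)$~\cite{ST23},~\cite{ST26}. On the other hand, Shepherd-Barron~\cite{SB96} constructed examples in characteristic 2 that are not uniruled, so some bound on $K_X^2$ is needed. The smallest example with a vector field recorded in~\cite{Tz14},~\cite{Tz17} has $K_X^2=8$. Both papers leave the following open.

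\begin{problem}
Up to which value of $K_X^2$ does a nonzero vector field force $X$ to be uniruled, or simply connected? Are there Godeaux surfaces with nonzero vector fields, and can their Picard scheme be reduced?
\end{problem}

This paper answers these questions for smooth canonically polarized surfaces in characteristic 2.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic 2.
\begin{enumerate}
\item Let $X$ be a smooth canonically polarized surface over $k$ with $K_X^2\leq 3$ and $\Aut(X)$ not smooth. Then $X$ is unirational, $\pi_1^{et}(X)=\{1\}$ and $\chi(\OO_X)=1$. If $K_X^2=1$, then $X$ is a supersingular Godeaux surface, and so its Picard scheme is not reduced.
\item There is a smooth canonically polarized surface $X$ over $k$ with $K_X^2=4$ and $\mu_2\subset\Aut(X)$, such that $X$ is not uniruled and $\pi_1^{et}(X)=\mathbb{Z}/2\mathbb{Z}$.
\item For every $1\leq d\leq 9$ there is a smooth canonically polarized surface $X$ over $k$ with $K_X^2=d$, $\chi(\OO_X)=1$ and $\mu_2\subset\Aut(X)$.
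\end{enumerate}
\end{theorem}

Thus $K_X^2\leq 3$ is the optimal bound for uniruledness, for unirationality and for simple connectedness. It cannot be improved by assuming that the vector field is of multiplicative type. The first part has an immediate consequence for moduli.

\begin{corollary}
Let $X$ be a smooth canonically polarized surface over $k$ with $K_X^2\leq 3$. Each of the following conditions implies that $\Aut(X)$ is smooth.
\begin{enumerate}
\item $\chi(\OO_X)\geq 2$.
\item $X$ is not simply connected, or not unirational.
\item $K_X^2=1$ and the Picard scheme of $X$ is reduced.
\end{enumerate}
In particular, the stack over $k$ of smooth canonically polarized surfaces with $K^2\leq 3$ and $\chi\geq 2$ is Deligne-Mumford.
\end{corollary}

The examples also show that two supplementary assertions of~\cite[Theorem 1.2]{Tz14} need correction. The first is that $X$ is uniruled and simply connected if $\mu_2\subset\Aut(X)$ and $2\leq K_X^2\leq 4$. By Theorem~\ref{main}.2 this fails for $K_X^2=4$. The example realizes the values $K_Y\cdot(K_Y+C)=C\cdot(K_Y+C)=1$, in the notation of the proof of~\cite[Theorem 6.1]{Tz14}, which are not considered there. The second is that for $K_X^2\leq 2$, $X$ is the quotient of a ruled surface by a rational vector field; see Remark~\ref{not-zariski}. No result of~\cite{Tz14} is used in the proofs below.

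The proof of Theorem~\ref{main} is divided as follows.

In Section~\ref{sec-quot} the quotient $Y$ of $X$ by a vector field is studied, as in~\cite{RS76} and~\cite{Tz14}. Two inequalities are obtained by viewing $Y$ as a flat double cover of the Frobenius twist of $X$. They hold whatever the singularities of $Y$ are, so additive and multiplicative vector fields can be treated together.

In Section~\ref{sec-small} the first part of the theorem is deduced from these inequalities.

In Section~\ref{sec-mult} surfaces with a $\mu_2$ action are constructed by extracting two successive square roots over a given surface $S$.

In Section~\ref{sec-ex} the construction is applied to del Pezzo surfaces, which gives the third part, and to an explicit Enriques surface over $\mathbb{F}_8$, which gives the second. Towers $X\to Y\to S$ with $S$ del Pezzo and $Y$ a nodal K3 surface are due to Shepherd-Barron~\cite[Theorem 5.2]{SB96}, and a vector field is extracted from them for $d=8$ in~\cite[Section 8]{Tz14}. The point of the third part is that there is such a tower with a $\mu_2$ action for every $d$, including $d=1$.

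\section{Preliminaries.}\label{sec-prel}

Throughout, $k$ is algebraically closed of characteristic 2. A smooth projective surface $X$ is canonically polarized if $K_X$ is ample. Then $\Aut(X)$ is finite with Lie algebra $H^0(T_X)$. It fails to be smooth exactly when there is a vector field $D\neq 0$ with $D^2=0$ or $D^2=D$~\cite{RS76}, and a vector field of the second kind gives a subgroup scheme $\mu_2$. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$. A $(-n)$-curve is a smooth rational curve of self intersection $-n$.

A Godeaux surface is a minimal surface of general type with $K^2=\chi(\OO)=1$. It satisfies $p_g=h^1(\OO)\leq 1$~\cite[Proposition 1.1]{Li09}. It is supersingular if $h^1(\OO)=1$ and Frobenius is zero on $H^1(\OO)$.

Let $X$ and $S$ be smooth projective surfaces. We call $X$ a \emph{purely inseparable cover} of $S$ if $k(X)$ is a finite purely inseparable extension of $k(S)$. Up to Frobenius twists, there are then dominant rational maps in both directions whose compositions are powers of Frobenius. Hence $\pi_1^{et}(X)\cong\pi_1^{et}(S)$, and $X$ is unirational if $S$ is rational.

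Two results on surfaces of general type will be used.

\begin{theorem}\label{known}
Let $X$ be a minimal surface of general type over $k$.
\begin{enumerate}
\item \cite[Theorem II.1.7]{Ek88} $H^1(X,-mK_X)=0$ for all $m\geq 2$.
\item \cite{GSZ23} $\chi(\OO_X)\geq 1$.
\end{enumerate}
\end{theorem}

Let $S$ be a smooth projective surface and $f\in k(S)^\ast$. Write $\odd(f)$ for the reduced sum of the curves along which $f$ has odd order. Both $\odd(f)$ and $\dlog f=df/f$ depend only on $f$ modulo squares. Suppose that $B=\odd(f)$ is smooth. Then $\dlog f$ is a section of $\Omega_S(\log B)$, and its \emph{zeros} are its zeros as such. None of them lies on $B$, where the residue is $1$. Away from $B$, $f$ is locally a square times a unit $f_0$, and the zeros are those of $df_0$. A zero is \emph{simple} if the two partial derivatives of $f_0$ generate the maximal ideal. If there are finitely many zeros, their number, counted with multiplicity, is
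\begin{equation}\label{count}
c_2(\Omega_S(\log B))=c_2(S)+B\cdot(K_S+B).
\end{equation}

\section{Quotients by $\alpha_2$ or $\mu_2$ actions.}\label{sec-quot}

In this section $X$ is a smooth canonically polarized surface and $D\neq 0$ is a vector field on $X$ with $D^2=0$ or $D^2=D$. Let $\Delta\geq 0$ be the divisorial part of the zero scheme of $D$, and put
\[
K=K_X,\qquad \chi=\chi(\OO_X),\qquad h=h^1(X,-K).
\]
Let $\pi\colon X\to Y$ be the quotient, so that $\OO_Y=\ker D$. The surface $Y$ is normal, and Frobenius factors as $\pi$ followed by a finite morphism $\nu\colon Y\to X^{(2)}$ of degree 2. We identify $X^{(2)}$ with $X$ as an abstract scheme. Then $\nu\pi$ is the absolute Frobenius $F$, and $\pi^\ast\nu^\ast A\sim 2A$ for every divisor $A$ on $X$. The divisor $H=\nu^\ast K$ is ample and Cartier, with $\pi^\ast H\sim 2K$ and $H^2=2K^2$.

The following description of $\nu$ is a special case of Ekedahl's theory of inseparable covers~\cite{Ek88}.

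\begin{proposition}\label{cover}
There are a divisor $M$ on $X$ and an exact sequence
\begin{equation}\label{seq-M}
0\to\OO_X\to\nu_\ast\OO_Y\to\OO_X(M)\to 0.
\end{equation}
Put $N=K-M$. Then
\begin{enumerate}
\item $\OO_X(2M)$ is the kernel of $D\colon\Omega_X\to\OO_X$, and $K\sim 2N+\Delta$.
\item $Y$ is Gorenstein, $K_Y\sim\nu^\ast N$ and $\chi(\OO_Y)=2\chi+\frac12(N^2-K\cdot N)$.
\item There is an exact sequence $0\to\nu^\ast\OO_X(-M)\to T_Y\to\nu^\ast\OO_X(\Delta)\to 0$.
\item $h=h^0(X,-N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Y$ is Cohen-Macaulay and $X$ is smooth, $\nu$ is flat. This gives~\eqref{seq-M}. Locally $\ker D$ has a basis $1,f$ over the subring of squares of $\OO_X$, and $\nu$ is the cover $z^2=f$. As $Y$ is normal, $df$ has only isolated zeros. Two choices of $f$ are related by $f'=m^2f+c^2$, where the units $m$ relate the corresponding generators of $\OO_X(M)$. So the forms $df$ generate a saturated subsheaf $\OO_X(2M)\subset\Omega_X$, which is killed by $D$. The map $D\colon\Omega_X\to\OO_X(-\Delta)$ is onto outside a finite set. Hence $2M\sim K+\Delta$, which proves (1).

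Duality for the flat double cover $\nu$ gives $\omega_Y=\nu^\ast\OO_X(K-M)$. The rest of (2) is Riemann-Roch applied to~\eqref{seq-M}.

A derivation of $\OO_X[z]/(z^2-f)$ consists of a section of $\nu^\ast T_X$ which kills $f$, together with an arbitrary value at $z$. The annihilator of $df$ in $T_X$ is $\OO_X(\Delta)$, the map $\nu$ is flat, and the sheaf of relative differentials of $\nu$ is $\nu^\ast\OO_X(M)$. This proves (3).

Finally, let $\mathcal{B}=F_\ast\OO_X/\OO_X$. Since $H^0(-2K)=H^1(-2K)=0$, we have $H^1(-K)\cong H^0(\mathcal{B}(-K))$. Now $\OO_X(M)\subset\mathcal{B}$, and $D$ embeds the quotient in $F_\ast\OO_X$, whose twist by $-K$ has no sections. Therefore $H^0(\mathcal{B}(-K))=H^0(M-K)$, which is (4).
\end{proof}

The next proposition bounds $N^2$ from both sides. Its first part is modelled on the computation of the invariant bicanonical sections of a complex surface with an involution, as in~\cite{CCM07}.

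\begin{proposition}\label{ineq}
With notation as above,
\begin{enumerate}
\item $2\chi+N^2-3K\cdot N\leq 2h$.
\item $K+N$ is nef. In particular, $N^2\geq -K^2-2K\cdot N$.
\end{enumerate}
Consequently,
\begin{equation}\label{key}
2\chi-5K\cdot N\leq K^2+2h.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{seq-M} and Riemann-Roch,
\[
\chi(Y,H)=\chi(X,K)+\chi(X,K+M)=2\chi+K^2+\tfrac12(N^2-3K\cdot N).
\]
Since $2K\cdot M=K\cdot(K+\Delta)>0$, we have $h^2(Y,H)=h^0(Y,-\nu^\ast M)=0$. Therefore
\[
\chi(Y,H)\leq h^0(Y,H)\leq h^0(X,2K)=\chi+K^2+h,
\]
and (1) follows.

Let $g\colon Y'\to Y$ be the minimal resolution. Since $\nu^\ast(K+N)\sim g_\ast(K_{Y'}+g^\ast H)$, for (2) it suffices to show that $K_{Y'}+g^\ast H$ is nef. Suppose it is not. By the cone theorem it is negative on a $(-1)$-curve, or on a line in $Y'=\PP^2$, or on a fiber $\ell$ of a $\PP^1$-bundle $Y'\to B$. The first case is impossible, because $g$ contracts no $(-1)$-curve and $H$ is ample and Cartier. In the second case $Y=\PP^2$ and $H^2\leq 4$.

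In the third case $g^\ast H\cdot\ell=1$. If $Y'=Y$, then $(\pi^\ast\ell)^2=0$ and $K\cdot\pi^\ast\ell=1$, contrary to the genus formula. So $g$ contracts a curve, which must dominate $B$. If $B$ had positive genus, the rational map $X\dashrightarrow B$ would be a morphism and would descend to $Y$, and no such curve could be contracted. Hence $Y$ is a cone over a rational normal curve. Being Gorenstein it is the quadric cone, and $H^2=2$.

In both remaining cases $K^2=H^2/2\leq 2$ and $Y$ has \'etale Euler characteristic $3$. As $\pi$ is a universal homeomorphism, $c_2(X)=3$. This contradicts Noether's formula $K^2+c_2(X)=12\chi$.
\end{proof}

\section{Surfaces with vector fields and $K^2\leq 3$.}\label{sec-small}

This section proves the following more precise form of Theorem~\ref{main}.1. The notation is that of Section~\ref{sec-quot}.

\begin{theorem}\label{small}
Suppose that $K^2\leq 3$. Then $\chi=1$, $X$ is a purely inseparable cover of a rational surface, and one of the following holds.
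\begin{enumerate}
\item[(a)] $N\sim 0$. Then $\Delta\sim K$, $K_Y\sim 0$ and $p_g(X)=h^1(\OO_X)\geq 1$.
\item[(b)] $K^2\in\{2,3\}$, $K\cdot N=0$, $N^2=-2$ and $Y$ is rational.
\end{enumerate}
\end{theorem}

By Section~\ref{sec-prel}, such an $X$ is unirational and simply connected. If $K^2=1$ then (a) holds, so $X$ is a Godeaux surface with $h^1(\OO_X)=1$. Frobenius vanishes on $H^1(\OO_X)$, since otherwise $X$ would have a connected \'etale double cover. The Picard scheme has dimension zero and a nonzero tangent space, so it is not reduced. Thus Theorem~\ref{main}.1 follows.

\begin{proof}[Proof of Theorem~\ref{small}]
Recall that $\chi\geq 1$, and that $A^2+K\cdot A$ is even for every divisor $A$.

\textbf{Claim 1.} $K\cdot N\leq 0$.

If $\Delta=0$, then $K\sim 2N$. So $N^2+K\cdot N=3N^2$ is even and $8$ divides $K^2$, which is false. Hence $K\cdot\Delta\geq 1$. Suppose that $K\cdot N>0$. From $K^2=2K\cdot N+K\cdot\Delta$ we get $K^2=3$ and $K\cdot N=K\cdot\Delta=1$. In particular $\Delta$ is an integral curve. Now $N^2$ is odd, and $N^2\leq 1/3$ by the Hodge index theorem, so $N^2\leq -1$. Then $\Delta^2=(K-2N)^2\leq -5$ and $p_a(\Delta)<0$, a contradiction.

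\textbf{Claim 2.} Either $h=0$, or $N\sim 0$ and $h=1$.

By Proposition~\ref{cover}.4, we must exclude that $|-N|$ contains a nonzero divisor $A$. Suppose it does, and let $a=K\cdot A\geq 1$. Since $K+N$ is nef, $a\leq K^2$.

We first check that $h=h^0(A)\leq a+1$. We may assume $h\geq 3$. If $|A|$ maps $X$ onto a curve, that curve has degree at least $h-1$. A general member of $|A|$ then has at least $h-1$ components, so $a\geq h-1$. If the image is a surface, it has degree at least $h-2$, with equality only if it is rational. Since $X$ is not rational, the moving part $C$ of $|A|$ has $C^2\geq h-1$. By the Hodge index theorem, $h-1\leq C^2\leq a^2/K^2\leq a$.

Now~\eqref{key} gives $2+5a\leq K^2+2h\leq 5+2a$. Hence $a=1$, $K^2=3$ and $h=2$. So $A$ is an integral curve which moves, and $0\leq A^2\leq 1/3$. But then $A^2+K\cdot A=1$ is odd. This proves the claim.

Next we show that in both cases $H^1(\OO_Y)=0$ and $X$ is a purely inseparable cover of a ruled surface.

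\textbf{Case 1.} Suppose that $h=0$.

By~\eqref{key} and Claim 1, $K\cdot N=0$, $\chi=1$ and $K^2\geq 2$. Proposition~\ref{ineq} gives $-3\leq N^2\leq -2$, and $N^2$ is even, so $N^2=-2$. Thus $K_Y\cdot H=0$ and $K_Y\not\equiv 0$, and no positive multiple of $K_Y$ has a nonzero section. Therefore a resolution of $Y$ has no pluricanonical forms and is ruled. Moreover $h^2(\OO_Y)=0$, and $\chi(\OO_Y)=1$ by Proposition~\ref{cover}.2. Hence $H^1(\OO_Y)=0$.

\textbf{Case 2.} Suppose that $N\sim 0$ and $h=1$.

Proposition~\ref{ineq}.1 gives $\chi=1$. Since $K\sim\Delta$, we get $h^1(\OO_X)=p_g(X)\geq 1$. Also $K_Y\sim 0$ and $\chi(\OO_Y)=2$, so $H^1(\OO_Y)=0$. To find a ruled surface we pass to a second quotient, in the spirit of the treatment of nodal K3 surfaces in~\cite{SB96}. Since $M\sim\Delta\sim K$, Proposition~\ref{cover}.3 reads
\[
0\to\OO_Y(-H)\to T_Y\to\OO_Y(H)\to 0.
\]
The sheaf $\pi_\ast\OO_X/\OO_Y$ embeds in $\pi_\ast\OO_X$ by $D$, so its twist by $-2H$ has no sections. Hence $H^1(Y,-2H)$ injects into $H^1(X,-4K)$, which is zero by Theorem~\ref{known}. So the sequence splits, and $T_Y$ has a direct summand $\mathcal{G}\cong\OO_Y(H)$.

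Squaring of derivations induces a linear map $\mathcal{G}^{\otimes 2}\to T_Y/\mathcal{G}$, which vanishes because $H^0(Y,-3H)=0$. So $\mathcal{G}$ defines a purely inseparable morphism $\rho\colon Y\to S$ of degree 2 onto a normal surface. The canonical bundle formula~\cite{RS76} gives $\rho^\ast K_S\sim K_Y-H\sim -H$ outside a finite set. Thus $K_S$ has negative degree on an ample curve, and a resolution of $S$ is ruled.

In either case, let $B$ be the base of the ruling. If $B$ had positive genus, then $X\dashrightarrow B$ would be a morphism, and $Y$ would map onto $B^{(2)}$ through $\nu$. The Stein factorization of this map would give $H^1(\OO_Y)\neq 0$. Hence $B=\PP^1$ and the ruled surface is rational.
\end{proof}

\section{Construction of surfaces with vector fields of multiplicative type.}\label{sec-mult}

The construction has two steps. A logarithmic form without zeros gives a smooth surface with a $\mu_2$ action. A logarithmic form with simple zeros gives, under a parity condition, one without zeros on an inseparable double cover.

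\begin{proposition}\label{top}
Let $V$ be a smooth projective surface and $g\in k(V)^\ast$. Suppose that $\Theta=\odd(g)$ is smooth and that $\dlog g$ has no zeros. Write $\Theta=\Theta'+A$, where $A$ is a sum of $n$ components which are $(-2)$-curves, and let $J=K_V+\frac12\Theta'$. Suppose that $J^2>0$ and that $J\cdot C>0$ for every integral curve $C\not\subset A$.

Then there is a smooth canonically polarized surface $X$ with $k(X)=k(V)(\sqrt g)$, $\mu_2\subset\Aut(X)$, $K_X^2=2J^2$ and $c_2(X)=c_2(V)-n$.
\end{proposition}

\begin{proof}
Let $q\colon W\to V$ be the normalization in $k(V)(\sqrt g)$. Locally $g$ is a square times a function $g_0$, which is a unit or an equation of $\Theta$, and $dg_0$ vanishes nowhere. So the cover $t^2=g_0$ is smooth, and it is the local form of $W$. The derivations $t\,\partial/\partial t$ glue to a vector field $D\neq 0$ with $D^2=D$. Moreover $K_W\equiv q^\ast(K_V+\frac12\Theta)$ and $c_2(W)=c_2(V)$.

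We have $q^\ast A=2A'$, where $A'$ is a disjoint union of $n$ $(-1)$-curves. Let $W\to X$ be their contraction. The pullback of $K_X$ is $K_W-A'\equiv q^\ast J$. Hence $K_X^2=2J^2$, and $K_X$ is ample by the Nakai-Moishezon criterion. The vector field $D$ is regular on $X$ outside a finite set, and so everywhere.
\end{proof}

\begin{proposition}\label{middle}
Let $S$ be a smooth projective surface and $f\in k(S)^\ast$, with $B=\odd(f)$ smooth and $\dv(f)=B-2L$. Let $\Gamma$ be a smooth curve transversal to $B$, possibly empty or disconnected. Suppose that
\begin{enumerate}
\item $\dlog f$ has finitely many zeros $P_1,\dots,P_n$, all of them simple;
\item $\dlog f$ restricts to a nowhere vanishing section of $\Omega_\Gamma(\log(B\cap\Gamma))$;
\item $K_S+L+\Gamma+B'$ is divisible by $2$ in $\Pic(S)$, for some $0\leq B'\leq B$.
\end{enumerate}
Let $V$ be the minimal resolution of the normalization of $S$ in $k(S)(\sqrt f)$, and let $\rho\colon V\to S$ be the induced map.

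Then $\rho$ contracts exactly one $(-2)$-curve $A_i$ to each $P_i$ and is finite elsewhere. We have $K_V\sim\rho^\ast(K_S+L)$ and $\rho^\ast B=2B_V$, and the curves $B_V$ and $\rho^\ast\Gamma$ are smooth and transversal. Moreover, there is $g\in k(V)^\ast$ with
\[
\odd(g)=B_V+\rho^\ast\Gamma+A_1+\dots+A_n,
\]
such that $\dlog g$ vanishes nowhere outside this divisor.
\end{proposition}

\begin{proof}
The normalization is locally $z^2=f_0$, with $f_0$ a unit or an equation of $B$. It is smooth except over the $P_i$. At $P_i$ the quadratic part of $f_0$ in local coordinates $x,y$ contains the monomial $xy$, so the singularity is an ordinary double point. One blow up resolves it, the exceptional curve $A_i$ is a smooth conic, and every regular parameter of $S$ at $P_i$ has order $1$ along $A_i$. By (2), $\Gamma$ avoids the $P_i$. All assertions except the last now follow from the local equation.

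For $\varphi\in k(S)$ with $df\wedge d\varphi\neq 0$, let $K_\varphi$ be the divisor of $\dlog f\wedge d\varphi$. Congruences of divisors modulo $2$ are meant coefficientwise.

\textbf{Claim.} $\rho^\ast K_\varphi$ is congruent to $A_1+\dots+A_n$ modulo $2$.

If $\psi$ is another such function, then $f,\psi$ is a 2-basis of $k(S)$, and $K_\varphi-K_\psi$ is the divisor of $\partial\varphi/\partial\psi$. This function is killed by $\partial/\partial\psi$, so it lies in $k(S)^2(f)=k(V)^2$. Hence $\rho^\ast K_\varphi$ modulo $2$ does not depend on $\varphi$, and we may choose $\varphi$ separately for each curve on $V$.

Along $B_V$ the coefficients are even, since $\rho^\ast B=2B_V$. For a curve dominating a curve $C\not\subset B$, choose $\varphi$ so that $\dlog f\wedge d\varphi$ generates $\omega_S$ at a general point of $C$; the coefficient is then zero. For $A_i$ choose $\varphi=x$. Then $K_\varphi$ is defined near $P_i$ by the regular parameter $\partial f_0/\partial y$, and the coefficient is $1$. This proves the claim.

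By (3) there is $\gamma\in k(S)^\ast$ whose divisor is congruent to $K_\varphi+L+\Gamma+B'$ modulo $2$. Let $g=\gamma\sqrt f$. Since $\dv(\sqrt f)=B_V-\rho^\ast L$ and $\rho^\ast B'$ has even coefficients, $\odd(g)$ is as stated. Finally, let $\partial$ be the $k(S)$-linear derivation of $k(V)$ with $\partial\sqrt f=\sqrt f$. Locally $\partial=z\,\partial/\partial z$, so it is regular outside the $A_i$. As $\partial g=g$, the form $\dlog g$ takes the value $1$ on $\partial$. So it cannot vanish outside $\odd(g)$.
\end{proof}

\section{Examples.}\label{sec-ex}

The two examples of this section prove parts 3 and 2 of Theorem~\ref{main}, in that order.

\begin{example}\label{ex-dp}
For each $1\leq d\leq 9$ we construct $X$ with $K_X^2=d$, $\chi(\OO_X)=1$ and $\mu_2\subset\Aut(X)$.

Let $S$ be a smooth del Pezzo surface of degree $d$, and let $f=\alpha/\beta^2$ for nonzero sections $\alpha\in H^0(-2K_S)$ and $\beta\in H^0(-K_S)$. We need a choice for which $B=\dv(\alpha)$ is smooth and $\dlog f$ has only simple zeros. By~\eqref{count}, there are then $12+d$ of them.

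If $d\geq 2$, a general $\alpha$ will do. Indeed, $-2K_S$ is very ample, so $B$ is smooth. The anticanonical morphism is an embedding for $d\geq 3$. For $d=2$ it is a double cover of $\PP^2$, which is separable because $c_2(S)\neq 3$. So it is unramified on a dense open set $U$, and $H^0(-2K_S)$ generates 2-jets at every point of $U$. Having a zero which is not simple at a given point of $U$ is therefore three linear conditions on $\alpha$, namely $\alpha_x=\alpha_y=\alpha_{xy}=0$. Having a zero at a given point outside $U$ is two conditions, and $\dim(S\setminus U)\leq 1$. A dimension count concludes.

If $d=1$, take
\[
S=\{y^2+txy+r^3y=x^3+rt^5\}\subset\PP(1,1,2,3),\qquad \alpha=x,
\]
where $r,t,x,y$ have weights $1,1,2,3$. Both $S$ and $B$ are smooth by the Jacobian criterion. In the chart $r=1$, the zeros of $dx$ are given by $tx+1=xy+t^4=0$. That is, $x=1/t$, $y=t^5$ and $t^{13}+t^8+1=0$, which gives $13$ distinct points. In the chart $t=1$, $dx$ does not vanish identically on the irreducible curve $r=0$. So the zeros are finite in number, and by~\eqref{count} they are all simple.

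Since $L\sim -K_S$, Proposition~\ref{middle} applies with $\Gamma=B'=0$. The surface $V$ has $K_V\sim 0$ and $c_2(V)=(12-d)+(12+d)=24$, so it is a K3 surface. The divisor $\odd(g)=B_V+\sum A_i$ is smooth. Hence Proposition~\ref{top} applies with $\Theta'=B_V$ and $J\equiv-\frac12\rho^\ast K_S$. It gives $X$ with $K_X^2=d$ and $c_2(X)=12-d$, so that $\chi(\OO_X)=1$.
\end{example}

\begin{remark}\label{not-zariski}
For $d\leq 3$, the surface $X$ above is not the quotient of a ruled surface $Z$ by a rational vector field. Suppose on the contrary that $k(Z)$ is an inseparable extension of $k(X)$ of degree 2. We may take $Z$ smooth and projective. It is simply connected, hence rational. The quotient $Y$ of $X$ by $\mu_2$ is birational to the K3 surface $V$, so Theorem~\ref{small}(a) holds and $\OO_X(2M)\subset\Omega_X$ has a nonzero section. This 1-form pulls back to zero on $Z$. Hence the function $f$ in the proof of Proposition~\ref{cover} is a square in $k(Z)$, and $k(Z)=k(Y)^{1/2}$. This is impossible, as $Y$ is not rational.
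\end{remark}

\begin{example}\label{ex-enriques}
We construct $X$ with $K_X^2=4$ and $\mu_2\subset\Aut(X)$, which is not uniruled and has $\pi_1^{et}(X)=\mathbb{Z}/2\mathbb{Z}$.

\textbf{Step 1. A K3 surface.} Let $\theta\in\mathbb{F}_8\subset k$ satisfy $\theta^3=\theta+1$. Thus
\[
\theta^4=\theta^2+\theta,\qquad \theta^5=\theta^4+1,\qquad \theta^6=\theta^2+1,\qquad \theta^7=1.
\]
Put $a=u^2+u$ and
\[
b=\theta^6(u+\theta)^2(u+\theta^2)(u+\theta^4),\qquad
\bar b=b(u+1)=\theta^6(u+\theta^3)^2(u+\theta^6)(u+\theta^5).
\]
Consider the surface
\begin{equation}\label{K3}
w^2+aw=bs+\theta^3+\bar b/s,
\end{equation}
with its involution $\sigma(u,s,w)=(u+1,\,1/s,\,w+a)$. The substitution $x=bs$, $y=xw$ gives the Weierstrass equation
\[
y^2+axy=x^3+\theta^3x^2+b\bar b\,x
\]
over the $u$-line. Its discriminant $a^4(b\bar b)^2$ has degree $24$. The fiber over $u=\infty$ is smooth. Over a simple or double root of $b\bar b$ the reduction is of type $I_2$ or $I_4$ respectively.

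The fibers over $u=0,1$ are cuspidal, and are exchanged by $\sigma$. At $u=0$ we have $b=1$, $\bar b=\theta^2$, $b'=\theta^2$ and $\bar b'=\theta^6$, and the cusp lies in the chart~\eqref{K3}. On this fiber the $w$-derivative of~\eqref{K3} vanishes identically, and the $s$-derivative vanishes for $s=\theta$. The $u$-derivative vanishes where $w=\theta^2s+\theta^6/s$, that is, at the roots of
\begin{equation}\label{quartic}
Q(s)=\theta^4s^4+s^3+\theta^3s^2+\theta^2s+\theta^5.
\end{equation}
Now $Q(\theta)=\theta\neq 0$ and $Q'=(s+\theta)^2$. So the Weierstrass model is smooth along the two cuspidal fibers, and $Q$ has four distinct roots.

The minimal resolution $T$ of the Weierstrass model is therefore a K3 surface. Its nowhere vanishing 2-form is
\begin{equation}\label{form}
\frac{dx\wedge du}{ax}=\dlog s\wedge\frac{du}{a}=\dlog s\wedge\dlog\frac{u}{u+1}.
\end{equation}
This form is logarithmic, hence fixed by the Cartier operator, so $T$ has height $1$. A K3 surface of finite height has Picard number at most $20$~\cite{AM77}. On the other hand, a surface dominated by a ruled surface has Picard number $b_2$~\cite{Sh74}. Hence $T$ is not uniruled.

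Let $E_1,E_2\subset T$ be the exceptional curves over $u=\theta^6,\theta^5$, let $C_1,C_2,C_3$ be the chain of exceptional curves over $u=\theta^3$, and let $Z$ be the section $x=y=0$. The function $x$ has order $1$ on the exceptional curve of each $I_2$ fiber, and orders $1,2,1$ on those of each $I_4$ fiber. So the divisor of zeros of $s=x/b$ is
\[
\Phi=2Z+2C_2+C_1+C_3+E_1+E_2,
\]
in which $Z$ meets exactly $E_1$, $E_2$ and $C_2$. The divisor of poles is $\sigma\Phi$. It is supported on the zero section and on those components of the fibers over the roots of $b$ which do not meet $Z$. Thus $\Phi$ and $\sigma\Phi$ are disjoint, and $s\colon T\to\PP^1$ is a morphism.

\textbf{Step 2. An Enriques surface.} The fiber $T_\infty$ over $u=\infty$ is the elliptic curve $v^2+v=\theta^6(s+1/s)$, where $v=w/a$. Any fixed point of $\sigma$ lies on it. But $\sigma$ acts there by $(s,v)\mapsto(1/s,v+1)$, which has no fixed points. So $S=T/\sigma$ is an Enriques surface with $\pi_1^{et}(S)=\mathbb{Z}/2\mathbb{Z}$. It is not uniruled, because families of rational curves lift to \'etale covers. For an Enriques surface with an \'etale double cover in characteristic 2, $K_S\sim 0$ and $\Pic(S)$ is torsion free; it is an even unimodular lattice of signature $(1,9)$~\cite{BM76},~\cite{CD89}.

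The support of $\Phi$ maps isomorphically to $S$, and we keep the names of its components. The function $f=s+1/s\in k(S)$ equals $s$ modulo squares of $k(T)$. Hence
\[
\dv(f)=B-2L,\qquad B=\odd(f)=C_1+C_3+E_1+E_2,
\]
for some divisor $L$, and $B$ is smooth. Since $du/a$ is regular for $u\neq 0,1$, equation~\eqref{form} shows that the zeros of $\dlog s$ lie on the two cuspidal fibers. Those on $u=0$ in the chart~\eqref{K3} are given by the four roots of~\eqref{quartic}. So $\dlog f$ has finitely many zeros on $S$, and at least four. By~\eqref{count} it has $12-8=4$ counted with multiplicity, so they are all simple.

\textbf{Step 3. A curve with a triple point.} The formulas
\begin{equation}\label{section}
u=\frac{\theta^4s^2+\theta^6}{s^2+\theta^3s+1},\qquad
w=\theta^4(u+\theta^4)^2s+\theta u^2+\theta^6u+\theta
\end{equation}
define a section $R$ of $s\colon T\to\PP^1$. To verify this, put $\xi=(u+\theta^4)s$. The first formula says that $(u+\theta^6)/s=\xi+\theta^3u$, whence $\xi^2=\theta^3u\xi+u^2+\theta^3u+\theta^3$. With these relations, both sides of~\eqref{K3} reduce to
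\[
(\theta^2u^2+\theta^6u)\,\xi+\theta^2u^4+u^3+\theta u^2+\theta^6u+\theta^3.
\]
On the section $\sigma R$ we have
\[
u=\frac{\theta^2s^2+\theta^3s+\theta^5}{s^2+\theta^3s+1}.
\]
Each of the two sections meets $\Phi$ once, transversally, in a component of multiplicity one. The values of $u$ at $s=0$ show that $R$ meets $E_1$ and $\sigma R$ meets $E_2$.

The sections can meet each other only where their $u$-coordinates agree. This happens at the roots of $s^2+\theta^2s+1$, and at the poles $s=\theta^2,\theta^5$. At both roots of $s^2+\theta^2s+1$, \eqref{section} gives $a=w=\theta^6$. So $w=0$ on $\sigma R$ there, and the sections do not meet. At the poles, $v=\theta^4s+\theta$ on $R$. Thus $R$ meets $T_\infty$ in the points $(s,v)=(\theta^2,\theta^5)$ and $(\theta^5,\theta^4)$. These are exchanged by $\sigma$, so they lie on $\sigma R$ too. At the first of them $s+\theta^2$ and $1/u$ are local coordinates, and the numerators of the two expressions for $u$ take the distinct nonzero values $\theta^5$ and $\theta^6$. Hence $R$, $\sigma R$ and $T_\infty$ have three distinct tangent directions there.

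Let $\Gamma_1,\Gamma_2\subset S$ be the images of $R$ and $T_\infty$. We have shown that $\Gamma_1$ is a rational curve whose only singularity is a node $P$, that $\Gamma_2$ is a smooth elliptic curve meeting $\Gamma_1$ only at $P$, and that $P$ is an ordinary triple point of $\Gamma_1+\Gamma_2$. Moreover,
\begin{gather*}
\Gamma_1^2=\Gamma_2^2=0,\qquad \Gamma_1\cdot\Gamma_2=2,\qquad \Gamma_1\cdot E_i=\Gamma_2\cdot Z=1,\\
\Gamma_1\cdot Z=\Gamma_2\cdot E_i=\Gamma_1\cdot C_j=\Gamma_2\cdot C_j=0.
\end{gather*}

\textbf{Claim 1.} The only integral curves on $S$ disjoint from $\Gamma_1+\Gamma_2$ are $C_1,C_2,C_3$.

Such a curve is the image of a component of a fiber of $u$ which is disjoint from $R+\sigma R$. This divisor has degree $4$ on a fiber, degree $1$ on each $E_i$ and degree $0$ on each $C_j$. Up to $\sigma$, every fiber has just one component besides these curves, and the degree on it is at least $3$.

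\textbf{Step 4. The parity condition.} For $j=1,3$ let
\[
G_j=\Gamma_1+\Gamma_2+L+C_2+C_j+E_1.
\]

\textbf{Claim 2.} One of $G_1$, $G_3$ is divisible by $2$ in $\Pic(S)$.

The classes $\Gamma_2,Z,C_1,C_2,C_3,E_1,E_2$ span a lattice of signature $(1,6)$ and discriminant $16$. Adjoining $L=B/2$ gives a lattice $\Lambda$ of discriminant $4$, with basis $\Gamma_2,Z,C_1,C_2,C_3,E_1,L$. Its orthogonal complement $\Lambda^\perp$ is even and negative definite of rank $3$, so it is not unimodular. Hence $\Lambda$ is primitive and $\Lambda^\perp$ has discriminant $4$ up to sign. The only such lattice is the root lattice $A_3$~\cite[Chapter 15]{CS99}.

In $\Pic(S)/2\Pic(S)$, the orthogonal complement of the image of $\Lambda$ is therefore $\Lambda^\perp/2\Lambda^\perp$. It has eight elements. The quadratic form $G^2/2$ modulo $2$ takes the value $1$ on the six classes of roots. So it vanishes on at most one nonzero element.

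Using $2L\sim B$ one finds
\begin{gather*}
G_j\cdot\Gamma_1=G_j\cdot Z=4,\qquad G_j\cdot\Gamma_2=2,\qquad G_j\cdot C_2=G_j\cdot C_{4-j}=0,\\
G_j\cdot C_j=G_j\cdot E_1=G_j\cdot L=-2,
\end{gather*}
and so $G_j^2=0$. Thus the classes of $G_1$ and $G_3$ lie in $\Lambda^\perp/2\Lambda^\perp$, and the quadratic form vanishes on both. They are distinct, because half of $C_1-C_3$ would have square $-1$. Hence one of them is zero, which proves the claim. Fix $j$ accordingly.

\textbf{Step 5. The surface $X$.} Let $S'$ be the blow up of $S$ at $P$, with exceptional curve $E$, and let $\Gamma_i'$ be the strict transform of $\Gamma_i$. Put
\[
\Gamma=\Gamma_1'+\Gamma_2'+C_2,\qquad B'=C_j+E_1.
\]
The curve $\Gamma$ is smooth, and its components have self intersections $-4,-1,-2$. Each component of $B$ meets $\Gamma$ transversally in exactly one point.

We check the hypotheses of Proposition~\ref{middle} on $S'$. The form $\dlog f$ is regular and nonzero at $P$, so the blow up creates exactly one new zero, which is simple and lies on $E$. This gives (1), with $n=5$. On each of the rational curves $\Gamma_1'$ and $C_2$, the form has exactly two simple poles, hence no zeros. On $T_\infty$, $ds/s$ is a nonzero regular form, so $\dlog f$ has no zeros on $\Gamma_2'$ either. This gives (2). Finally, $K_{S'}+L+\Gamma+B'\sim G_j-2E$, which gives (3).

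We obtain $\rho\colon V\to S'$, curves $A_1,\dots,A_5$ and a function $g$. The divisor $B_V$ consists of four disjoint $(-1)$-curves, each of which meets the rest of $\odd(g)$ transversally in one point. Let $V\to V_0$ be their contraction. On $V_0$,
\[
\odd(g)=\Theta_1+\Theta_2+A_0+A_1+\dots+A_5,
\]
where $\Theta_1,\Theta_2,A_0$ are the images of $\rho^\ast\Gamma_1'$, $\rho^\ast\Gamma_2'$, $\rho^\ast C_2$. This divisor is smooth and contains the image of $B_V$. So $\dlog g$ has no zeros on $V_0$. Here $\Theta_1$ is a $(-6)$-curve, $\Theta_2$ is an elliptic curve with $\Theta_2^2=-2$, and $A_0$ is a $(-2)$-curve.

Since $K_V\equiv\rho^\ast E+B_V$ and $E$ is disjoint from $B$, we have $K_{V_0}\equiv\rho^\ast E$ and $K_{V_0}^2=-2$. Let
\[
J=K_{V_0}+\tfrac12(\Theta_1+\Theta_2)\equiv\rho^\ast E+\tfrac12(\Theta_1+\Theta_2).
\]
By adjunction $K_{V_0}\cdot\Theta_1=4$ and $K_{V_0}\cdot\Theta_2=2$. Hence
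\[
J\cdot\Theta_1=J\cdot\Theta_2=J\cdot\rho^\ast E=1,\qquad J\cdot A_i=0,\qquad J^2=2.
\]
The support of $\rho^\ast E$ consists of one of the $A_i$ and one further curve, on which $J$ is therefore positive. So an integral curve $C\neq A_1,\dots,A_5$ with $J\cdot C\leq 0$ is disjoint from $\rho^\ast E+\Theta_1+\Theta_2$. It corresponds to a curve on $S$ which is disjoint from $\Gamma_1+\Gamma_2$ and is not a component of $B$. By Claim 1 that curve is $C_2$, and $C=A_0$.

Proposition~\ref{top} now applies to $V_0$, with $A=A_0+\dots+A_5$. It gives a smooth canonically polarized surface $X$ with $\mu_2\subset\Aut(X)$ and $K_X^2=4$. We have $c_2(V_0)=13+5-4=14$, so $c_2(X)=8$ and $\chi(\OO_X)=1$. By construction $X$ is a purely inseparable cover of $S$. Therefore $X$ is not uniruled and $\pi_1^{et}(X)=\mathbb{Z}/2\mathbb{Z}$. This completes the proof of Theorem~\ref{main}.
\end{example}

\end{document}
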